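\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IRS}{IRS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{Invariant random subgroups of free groups, surface groups and limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen proved that the infinite-index invariant random subgroups (IRS's) of a nonabelian free group form the Poulsen simplex. We prove the same for cocompact Fuchsian groups, nonabelian limit groups and finitely generated free products other than $\Z/2*\Z/2$, and we determine when it holds for a residually finite group with infinitely many ends. We also answer a question of Carderi, Gaboriau and Le Ma\^itre on generic actions of free groups, and characterize the ergodic equivalence relations represented by IRS's of a surface group.
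\end{abstract}

\noindent{\bf Keywords}: invariant random subgroups, Poulsen simplex, full groups, cost\\
{\bf MSC}: 37A15, 37A20, 20E08

\tableofcontents

\section{Introduction}

An {\em invariant random subgroup} (IRS) of a countable group $G$ is a conjugation-invariant Borel probability measure on the compact space $\Sub(G)\subset\{0,1\}^G$ of subgroups. The stabilizer of a random point in a probability-measure-preserving (pmp) action has such a law, and there are no other examples \cite{AGV14}.

Some groups have very few IRS's \cite{SZ94,DM14}. Free groups lie at the other extreme. Bowen \cite{Bo15} showed that the infinite-index IRS's of the free group $\F_r$ form the Poulsen simplex, and that they represent every ergodic aperiodic pmp equivalence relation of cost $<r$. His proofs alter one generator at a time, which is possible because there are no relators to respect.

This paper has three results: (1) the Poulsen property holds for several large classes of groups, including surface groups; (2) a generic action of $\F_r$ generating a given relation of cost $<r$ has dense image in the full group; (3) the IRS's of the genus $g$ surface group represent exactly the ergodic aperiodic relations of cost $<2g-1$.

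All groups $G$ below are finitely generated. We write $\IRS_i(G)$ for the set of IRS's concentrated on infinite-index subgroups, with the weak* topology, and $\IRS_{ie}(G)$ for its ergodic members.

\subsection{The simplex $\IRS_i(G)$}

The infinite-index subgroups form a closed subset of $\Sub(G)$, so $\IRS_i(G)$ is a metrizable Choquet simplex with extreme boundary $\IRS_{ie}(G)$. Up to affine homeomorphism, exactly one metrizable simplex with more than one point has dense extreme points. This is the {\em Poulsen simplex}, and its extreme boundary is homeomorphic to $l^2$ \cite{LOS78}. A {\em limit group} is a finitely generated group each of whose finite subsets is mapped injectively by some homomorphism to a free group.\\

\noindent{\bf Theorem \ref{thm:poulsen}}. {\em $\IRS_i(G)$ is the Poulsen simplex if $G$ is
\begin{enumerate}
\item[(a)] a free product of two nontrivial groups, not both of order $2$; or
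\item[(b)] a residually finite group with infinitely many ends and no nontrivial finite normal subgroup; or
\item[(c)] a cocompact lattice in $PSL_2(\R)$; or
\item[(d)] a nonabelian limit group.
\end{enumerate}}

Each of (a), (b) and (d) contains \cite[Theorem 4.1]{Bo15}. Both (c) and (d) contain the closed orientable surface groups of genus $\ge2$. Case (c) also contains the triangle groups, which do not split. Together, (a) and (c) cover all finitely generated non-elementary Fuchsian groups.

Poulsen simplices of IRS's were found for lamplighter groups in \cite{BGK15}, but we know of no earlier result of this kind for a one-ended hyperbolic group. The parallel problem for traces has been solved for free groups \cite{OSV25}, free products \cite{ISV24} and surface groups \cite{GIV26}. Those proofs perturb unitary representations and do not produce actions. The answers also differ: the trace simplex of a free product of two finite groups is never Poulsen \cite{OSV25}.

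\begin{remark}
Suppose $G$ has a nontrivial finitely generated normal subgroup $N$ of infinite index. Then $\{H:H\ge N\}$ is clopen and invariant, so $\frac12(\delta_N+\delta_{\{1\}})$ is not a limit of ergodic measures. Thus a residually finite group with infinitely many ends has Poulsen $\IRS_i(G)$ {\em if and only if} it has no nontrivial finite normal subgroup. Fibered hyperbolic $3$-manifolds show that the theorem does not extend to all non-elementary torsion-free hyperbolic groups without property (T). We do not have a criterion covering all groups.
\end{remark}

\begin{remark}
Residual finiteness cannot be dropped from (b). Let $C$ be a nontrivial finite subgroup of Thompson's group $V$, and let $G=(V\times\Z)*_C(V\times\Z)$. This group has infinitely many ends and no nontrivial finite normal subgroup. In a pmp action of $V$, almost every stabilizer is $\{1\}$ or $V$ \cite{DM14}. So in a pmp action of $G$, the fixed set of $C$ equals the fixed set of either copy of $V$, and is therefore $G$-invariant. Hence $\frac12(\delta_N+\delta_{\{1\}})$, with $N=\ker(G\to\Z*\Z)$, is not a limit of ergodic measures.
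\end{remark}

\subsection{Measured equivalence relations}

Let $E$ be an ergodic aperiodic pmp equivalence relation with full group $[E]$. Let $\Hom_g(\F_r,[E])$ be the space of homomorphisms $\F_r\to[E]$ whose orbits are the $E$-classes. Bowen showed that the stabilizer map is generically an isomorphism within the subspace where the first generator is ergodic \cite[Theorem 5.3]{Bo15}. Eisenmann and Glasner \cite{EG16} continued the study of that subspace.

Dense image in $[E]$ is a stronger property than injectivity of the stabilizer map. Le Ma\^itre constructed homomorphisms with dense image whenever $\cost(E)<r$ \cite{LM14,LM18}. Carderi, Gaboriau and Le Ma\^itre \cite{CGL23} constructed some that are also {\em totipotent}, meaning that the IRS is supported on the whole space of infinite-index subgroups. They asked whether the homomorphisms with dense image are dense in $\Hom_g(\F_r,[E])$. The answer is yes.\\

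\noindent{\bf Theorem \ref{thm:generic}}. {\em If $\cost(E)<r$, then the totipotent homomorphisms with dense image form a dense $G_\delta$ subset of $\Hom_g(\F_r,[E])$.}\\

The hypothesis is necessary, since for $\cost(E)\ge r$ every element of $\Hom_g(\F_r,[E])$ acts freely.

\subsection{Surface groups}

Let $\Gamma_g$ be the fundamental group of the closed orientable surface of genus $g\ge2$. The quotient $\Gamma_g\to\F_g$ shows that relations of cost $<g$ are represented by IRS's of $\Gamma_g$. No free quotient has larger rank, but the true threshold is almost twice as large.\\

\noindent{\bf Theorem \ref{thm:surface}}. {\em The following are equivalent.
\begin{enumerate}
\item $\cost(E)<2g-1$.
\item Some homomorphism $\Gamma_g\to[E]$ has dense image.
\item $E$ is isomorphic to the conjugacy relation on $(\Sub(\Gamma_g),\eta)$ for some IRS $\eta$.
\end{enumerate}}

\section{Preliminaries}

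\subsection{Actions and Schreier graphs}

A {\em $G$-space} is a standard Borel space with a finite nonzero measure and a measure-preserving action of $G$. Its total measure is its {\em mass}. Its IRS is the law of $\Stab(x)$ for the normalized measure. Null sets are ignored throughout. Given a finite generating set $S$, the {\em Schreier graph} has an $s$-labeled edge from $x$ to $sx$ for each $s\in S$. Distances refer to this graph. We use three standard facts.

\begin{enumerate}
\item[(A1)] Every $\eta\in\IRS_{ie}(G)$ is the IRS of an ergodic non-atomic $G$-space. This follows from \cite[Proposition 13]{AGV14} and ergodic decomposition.
\item[(A2)] If each generator is changed on a set of measure $\le\epsilon$, then each word of length $R$ is changed on a set of measure $\le R\epsilon$. So small changes of the generators give small changes of the IRS.
\item[(A3)] For every $R$, every non-null set has a non-null {\em $R$-separated} subset, that is, one whose distinct points are at distance $>R$ \cite[Proposition 4.6]{KST99}. In a non-atomic space this subset can have any sufficiently small measure.
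\end{enumerate}

\subsection{Full groups and cost}

Let $E$ be an ergodic aperiodic pmp equivalence relation on $(X,\mu)$. The partial Borel bijections with graph in $E$ form the set $[[E]]$. The everywhere defined ones form the full group $[E]$, which is Polish for the metric $d_u(a,b)=\mu(\{x:ax\ne bx\})$. A family in $[[E]]$ is a {\em graphing} if it generates $E$. The {\em cost} of a family is the sum of the measures of its domains, and $\cost(E)$ is the infimum over graphings. We identify $\alpha\in\Hom(\F_r,[E])$ with the tuple $(a_1,\dots,a_r)$ of images of the free generators $s_1,\dots,s_r$, and use the sum metric ${\bf d}_u$.

\begin{enumerate}
\item[(E1)] Any two sets of equal measure are matched by an element of $[[E]]$. Elements of finite order are dense in $[E]$, and $E$ has an ergodic hyperfinite subrelation \cite[\S3]{Ke10}.
\item[(E2)] Every element of $[E]$ is a product of three involutions in $[E]$ \cite{Ry85}. By (E1), an involution is the element $(12)(34)$ of a copy of $\Sym(4)$ permuting four disjoint sets, so it is a commutator. Hence every element is a product of three commutators.
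\item[(E3)] If a pmp relation $\cR$ is generated by subrelations $\cR_1,\cR_2,\dots$, then the groups $[\cR_n]$ generate a dense subgroup of $[\cR]$ \cite[Theorem 4.7]{KT10}. The full group of the ergodic hyperfinite relation is topologically finitely generated \cite{KT10}. By (E2) it is topologically generated by $\kappa$ involutions, for an absolute constant $\kappa$.
\item[(E4)] A graphing of finite cost attains $\cost(E)$ if and only if its graph has no cycles. For non-null $Y$, the restriction $E|Y$ with normalized measure has cost $1+(\cost(E)-1)/\mu(Y)$ \cite{Ga00}.
\item[(E5)] If $\cost(E)<r$, then $\Hom_g(\F_r,[E])$ is a nonempty $G_\delta$ subset of $[E]^r$; see \cite[Lemma 27.7]{KM04} and \cite[Lemma 5.1]{Bo15}.
\item[(E6)] If $\alpha:G\to[E]$ has dense image, then its orbits are the $E$-classes and the stabilizer map is a measure-space isomorphism onto its IRS \cite[Proposition 2.4]{LM18}.
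\end{enumerate}

\section{The simplex of invariant measures}

\begin{thm}\label{thm:poulsen}
Let $G$ be finitely generated. Then $\IRS_i(G)$ is the Poulsen simplex if $G$ is {\rm(a)} a free product of two nontrivial groups, not both of order $2$; {\rm(b)} a residually finite group with infinitely many ends and no nontrivial finite normal subgroup; {\rm(c)} a cocompact lattice in $PSL_2(\R)$; or {\rm(d)} a nonabelian limit group.
\end{thm}

The simplex contains $\delta_{\{1\}}$ and at least one other point. If $G=A*B$ has an infinite factor, use the kernel of $G\to A\times B$. In all other cases a finite-index subgroup maps onto $\Z$ (for (b), see \S\ref{sec:proper}), and we use a random conjugate of the kernel. So it remains to prove that $\IRS_{ie}(G)$ is dense.

We will join two ergodic actions by cutting them along walls and regluing both to a third action of small mass. This extends the exchange of edges in \cite[\S4]{Bo15}. The third action does two jobs. It keeps the orbits connected, and it lets us join actions that have no wall of a common shape.

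\subsection{Regluing along walls}

Let $\cH$ be a tree on which $G$ acts without inversions, or let $\cH=\HH^2$ with $G$ a cocompact Fuchsian group. A {\em wall} is the midpoint of an edge in the first case and the axis of a hyperbolic element of $G$ in the second. Write $G_L$ for the stabilizer of a wall $L$. Two walls {\em cross} if they are distinct and intersect. The {\em leaf} of a point $x$ in a $G$-space is $\Stab(x)\backslash\cH$.

A {\em marking of type $L$} in a $G$-space is a non-null $G_L$-invariant set $\Omega$ such that $\Omega\cap g\Omega=\emptyset$ whenever $gL$ crosses $L$. The wall $gL$ is {\em marked for $x$} if $x\in g\Omega$. The walls marked for $x$ are pairwise disjoint and are permuted by $\Stab(x)$, so they descend to the leaf of $x$.

For example, let $\cH$ be the Bass--Serre tree of $A*_CB$ or of $\langle A,t\mid tct^{-1}=\varphi(c),\ c\in C\rangle$, and let $G_L=C$. The leaf of $x$ has one edge for each $C$-orbit $Cy\subset Gx$. This edge joins the vertex $Ay$ to $By$, respectively to $Aty$. A marking is any non-null $C$-invariant set, and the marked edges are the $C$-orbits inside it.

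\begin{defn}
Let $\Omega_i\subset X_i$ be markings of type $L_i$, for $i=1,2$. A {\em bridge} between them is a $G$-space $Z$ with markings $D_i$ of type $L_i$, isomorphic to $\Omega_i$ as measured $G_{L_i}$-spaces, such that:
\begin{enumerate}
\item[(B1)] for a.e.\ $z$, the walls marked by $D_1$ are disjoint from those marked by $D_2$;
\item[(B2)] a.e.\ leaf of $Z$ stays connected when all marked walls are removed;
\item[(B3)] a.e.\ orbit meets $D_1\cup D_2$, and a non-null set of orbits meets both $D_1$ and $D_2$.
\end{enumerate}
We call $\eta_1,\eta_2\in\IRS_{ie}(G)$ {\em linked} if there are walls $L_1,L_2$ with the following property. For all $\lambda\in(0,1)$ and $\epsilon>0$ there are ergodic $G$-spaces $X_1,X_2$ with masses $\lambda,1-\lambda$ and IRS's $\eta_1,\eta_2$, markings $\Omega_i\subset X_i$ of type $L_i$, and a bridge between them of mass $<\epsilon$.
\end{defn}

\begin{lem}\label{lem:reglue}
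If $\IRS_{ie}(G)$ has a dense subset any two of whose elements are linked, then $\IRS_{ie}(G)$ is dense in $\IRS_i(G)$.
\end{lem}

\begin{proof}
We show that $\lambda\eta_1+(1-\lambda)\eta_2$ is in the closure of $\IRS_{ie}(G)$ when $\eta_1,\eta_2$ are linked. That closure is then convex, so it equals $\IRS_i(G)$ by the Krein--Milman theorem.

\noindent{\bf Construction}. Let $X=X_1\sqcup X_2\sqcup Z$, with notation as in the definition. Let $\theta_i$ be the involution that exchanges $\Omega_i$ with $D_i$ by the given isomorphism and fixes all other points. It commutes with $G_{L_i}$. Consider only walls in $GL_1\cup GL_2$. For such a wall $L=gL_i$ put $\theta_L=g\theta_ig^{-1}$. If $L$ is a translate of both $L_1$ and $L_2$, take the product of the two involutions, whose supports are disjoint by (B1). Then $\theta_{gL}=g\theta_Lg^{-1}$, and the involutions of crossing walls have disjoint supports.

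Fix $o\in\cH$ off the walls. For $p$ off the walls, put $\Theta(p)=\theta_{M_1}\cdots\theta_{M_k}$, where $M_1,\dots,M_k$ are the walls met successively by a generic path from $o$ to $p$. This does not depend on the path. Indeed, $\cH$ is simply connected, the walls form a locally finite family, and a small loop around an intersection point meets twice each of a set of walls whose involutions commute. Concatenating paths gives $\Theta(gp)=\Theta(go)\,g\Theta(p)g^{-1}$. Therefore
$$g*x:=\Theta(go)\,gx$$
is a new measure-preserving action on $X$.

\noindent{\bf Ergodicity}. Let $f$ be a measurable function invariant under the new action, and put $\tilde f(x,p)=f(\Theta(p)x)$. Then
$$\tilde f(gx,gp)=\tilde f(x,p),\qquad \tilde f(x,p')=\tilde f(\theta_Lx,p),$$
where $gx$ refers to the old action and $p,p'$ are separated by the single wall $L$. Thus $\tilde f(x,\cdot)$ descends to the old leaf of $x$, and it can jump only across marked walls. By (B2) it is constant when $x\in Z$.

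If $x\in X_1\sqcup X_2$ and $L$ is marked for $x$, then $z=\theta_Lx$ lies in $Z$. So
$$\tilde f(x,p')=\tilde f(z,p)=\tilde f(z,p')=\tilde f(x,p).$$
Hence $\tilde f(x,p)=f(x)$ for a.e.\ $x\in X$ and all $p$. It follows that $f$ is invariant under the old action and under $\theta_1$ and $\theta_2$. So $f$ equals a constant $c_i$ on $X_i$ and on $GD_i$. By (B3), $f$ is constant. The new action is therefore ergodic. Its orbits are infinite because $X_1$ is non-atomic.

\noindent{\bf Continuity}. Each $\theta_L$ has support of measure $<2\epsilon$. For a generator $s$, the number of factors in $\Theta(so)$ does not depend on $\epsilon$. By (A2), the new IRS tends to $\lambda\eta_1+(1-\lambda)\eta_2$ as $\epsilon\to0$.
\end{proof}

\subsection{Free products}

\begin{proof}[Proof of Theorem \ref{thm:poulsen}(a)]
Let $G=A*B$ act on its Bass--Serre tree, with $|A|\ge3$. Choose distinct $a,a'\in A\setminus\{1\}$ and $b\in B\setminus\{1\}$. Let $G$ act through a free action of $A\times B$ on a non-atomic space. Choose a non-null set $U$ whose six translates by $\{1,a,a'\}\times\{1,b\}$ are disjoint. Put $Z=GU$, $D_1=U$ and $D_2=aU$.

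Conditions (B1) and (B3) are clear. For $z\in U$ and $c\in\{1,a\}$, the unmarked edges $a'z$, $a'bz$, $cbz$ form a path from $Acz$ to $Bcz$. So (B2) holds. Scale the measure of $Z$ to make its mass small. The edge group is trivial, so $Z$ is a bridge between any two non-atomic sets of the same measure as $U$. By (A1), any two elements of $\IRS_{ie}(G)$ are linked, and Lemma \ref{lem:reglue} applies.
\end{proof}

\subsection{Fuchsian groups and groups with infinitely many ends}\label{sec:proper}

\begin{lem}\label{lem:finitebridge}
Suppose $G$ is a cocompact Fuchsian group, or $G$ acts faithfully, minimally, properly and cocompactly on a locally finite tree with infinitely many ends. For $i=1,2$, let $L_i$ be a wall and let $J_i\le G_{L_i}$ be a finite-index subgroup preserving each side of $L_i$. Then there is a finite transitive $G$-set $Q$ with markings $Q_i\cong G_{L_i}/J_i$ of type $L_i$ satisfying {\rm(B1)} and {\rm(B2)}.
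\end{lem}

\begin{proof}
A {\em half-space} is a closed half-plane, or a closed half-tree bounded by an edge midpoint. Choose half-spaces $U_i^-,W_i$ on one side of $L_i$ and $U_i^+$ on the other, all missing $L_i$, whose $J_i$-translates are pairwise disjoint. In the plane, take them inside a fundamental strip for the cyclic group $J_i$. In the tree, $J_i$ is finite, and it suffices to know that no $j\neq1$ fixes a half-space pointwise. If one did, then by minimality its conjugates would fix arbitrarily large balls about a given vertex. Vertex stabilizers are finite, so this contradicts faithfulness.

Pairs of fixed points of hyperbolic elements are dense in $\partial\cH\times\partial\cH$. Taking high powers, we find $h_i\in G$ mapping the exterior of $U_i^-$ into $U_i^+$, and $k\in G$ mapping the exterior of $W_2$ into $W_1$. Shrink $U_i^+$ and $W_1$ to be the closures of these images. Let
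$$\Lambda=\langle J_1,\ h_1,\ kJ_2k^{-1},\ kh_2k^{-1}\rangle.$$
By Klein's combination theorem, $\Lambda\backslash\cH$ is obtained as follows. Delete the interiors of the three half-spaces from each $J_i\backslash\cH$, glue $\partial U_i^-$ to $\partial U_i^+$, and glue $\partial W_1$ to $\partial W_2$. In this space the compact walls $J_1\backslash L_1$ and $J_2\backslash L_2$ are embedded and disjoint. Each is crossed exactly once by a loop that misses the other.

Choose a compact $K\subset\cH$ that projects onto the two walls and the two loops. Only finitely many $g\in G\setminus\Lambda$ satisfy $gK\cap K\neq\emptyset$. Finitely generated subgroups of $G$ are intersections of finite-index subgroups, by \cite{Sc78} for Fuchsian groups and \cite{Ha49} for virtually free groups. So some finite-index subgroup $G_1\ge\Lambda$ omits all these elements. The walls and loops then embed in $G_1\backslash\cH$, and the $G_1$-stabilizers of $L_1$ and $kL_2$ are $J_1$ and $kJ_2k^{-1}$. Take $Q=G/G_1$, $Q_1=G_{L_1}G_1$ and $Q_2=G_{L_2}k^{-1}G_1$. The loops give (B2).
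\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poulsen}(b) and (c)]
Let $X$ be an ergodic non-atomic $G$-space. Suppose $L$ is a wall and $J\le G_L$ is a finite-index subgroup preserving its sides. Suppose that for a non-null set of $x$,
\begin{equation}\label{eq:simple}
\{g\in\Stab(x):gL\cap L\neq\emptyset\}=J.
\end{equation}
Only finitely many double cosets $JgJ$ satisfy $gL\cap L\ne\emptyset$. Let $P$ be a sufficiently separated set of points satisfying \eqref{eq:simple}. Since $J$ fixes $P$ pointwise, the conditions $gL\cap L\neq\emptyset$ and $gP\cap P\neq\emptyset$ together force $g\in J$. Hence $G_LP$ is a marking isomorphic to $(G_L/J)\times P$.

Given two such spaces $X_1,X_2$, choose $P_1,P_2$ of the same small measure $m$. If $Q$ is as in Lemma \ref{lem:finitebridge}, then $Q\times[0,m]$ is a bridge, of mass $|Q|m$. So we need only find $Q$, and verify \eqref{eq:simple} for a dense set of ergodic IRS's.

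\noindent{\bf Case (c)}. Lemma \ref{lem:finitebridge} applies directly. Let $\eta\in\IRS_{ie}(G)$ with $\eta\ne\delta_{\{1\}}$. Then $\eta$-a.e.\ $H$ is infinitely generated. Otherwise $\eta$ has an atom at a nontrivial finitely generated $H$. Its normalizer has finite index, so its limit set is the whole circle, and so $H$ has finite index, a contradiction.

Thus $H\backslash\HH^2$ is an orientable orbifold of infinite type without cusps. It contains a simple closed geodesic missing the cone points. There are only countably many pairs $(L,J)$, so \eqref{eq:simple} holds on a non-null set for one of them. Finally, $\delta_{\{1\}}$ is the limit of the measures $\delta_{[N,N]}$, where $N$ decreases to $\{1\}$ through torsion-free normal subgroups of finite index.

\noindent{\bf Case (b)}. By Stallings' theorem, $G$ is an amalgam or HNN extension over a finite group $C$, and the Bass--Serre tree $\cH$ has infinitely many ends. Let $L$ be the wall with $G_L=C$. In any $G$-space, \eqref{eq:simple} holds on a non-null set for some $J\le C$.

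To find $Q$, take a finite-index normal subgroup $N$ with $N\cap C=\{1\}$. Let $M$ be generated by the vertex stabilizers of $N$. Then $G/M$ is an amalgam or HNN extension of finite groups over $C$, with tree $M\backslash\cH$. By residual finiteness, we can choose $N$ so that this tree has infinitely many ends and no nontrivial subgroup of $C$ has normal image in $G/N$. The action of $G/M$ on its tree is then faithful. Apply Lemma \ref{lem:finitebridge} to $G/M$. The resulting set $Q$ has the same leaves when regarded as a $G$-set.
\end{proof}

\subsection{Limit groups}

We use two theorems. First, every limit group is built from finitely generated free abelian groups by finitely many amalgams and HNN extensions over trivial or infinite cyclic subgroups \cite[Theorem 4.1]{Se01}; see also \cite[\S2]{BH07}. Second, every finitely generated subgroup of a limit group is an intersection of finite-index subgroups \cite[Theorem A]{Wi08}.

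If a nonabelian limit group splits over $\langle w\rangle\cong\Z$, then some vertex group is nonabelian. Otherwise, under any homomorphism to a free group that does not kill $w$, the whole group would map into the cyclic centralizer of the image of $w$. This is impossible, since the homomorphism can also be chosen not to kill a given nontrivial commutator.

\begin{lem}\label{lem:deficiency}
A nonabelian limit group is a quotient of a free product $\Lambda_1*\dots*\Lambda_p$ of nontrivial finitely generated free abelian groups by $q\le p-2$ relators.
\end{lem}

\begin{proof}
Let $d(G)$ be the supremum of $p-q$ over such presentations. A nontrivial abelian limit group has $d\ge1$. For a nonabelian $G$, use induction along the hierarchy. A nontrivial free product has $d(G)\ge1+1$. An amalgam over $\Z$ with $A$ nonabelian has $d(G)\ge d(A)+d(B)-1\ge2$. An HNN extension over $\Z$ has $d(G)\ge d(A)+1-1\ge2$.
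\end{proof}

By part (a), we may assume $G$ is not a free product. Fix a nontrivial splitting $G=A*_CB$ or $G=\langle A,t\mid twt^{-1}=w'\rangle$, with $C=\langle w\rangle\cong\Z$ and $A$ nonabelian. Let $\cH$ be its tree. Call $\eta\in\IRS_{ie}(G)$ {\em wide} if $C\backslash G/H$ is infinite for $\eta$-a.e.\ $H$. Equivalently, a.e.\ $G$-orbit contains infinitely many $C$-orbits. The next two lemmas, with Lemma \ref{lem:reglue}, prove Theorem \ref{thm:poulsen}(d). Removing amenability by a first perturbation is also a step in \cite{GIV26}, where it is done by tensoring representations.

\begin{lem}
Wide IRS's are dense in $\IRS_{ie}(G)$.
\end{lem}

\begin{proof}
Let $X$ be an ergodic $G$-space with infinite orbits whose IRS is not wide. Each $G$-orbit is a finite union of $C$-orbits, so the orbit relation is hyperfinite \cite[Proposition 1.3]{JKL02}. It suffices to approximate the IRS of $X$ by that of an ergodic action which is not hyperfinite.

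Use the presentation of Lemma \ref{lem:deficiency}, with $S$ the union of bases of the $\Lambda_i$. Let $\ell$ exceed the length of every defining relator, including the commutators in the $\Lambda_i$.

\noindent{\bf Finitely supported cocycles}. A {\em cocycle} on an orbit $O$ is a $\Z/2$-valued function on its Schreier edges that sums to zero along every relator loop. We claim that a.e.\ orbit carries a finitely supported cocycle with nonzero sum along some loop.

For finite $K\subset O$, let $K'$ and $K^+$ be its $1$- and $(\ell+1)$-neighborhoods. Hyperfiniteness gives, in a.e.\ orbit, sets $K$ with $|K^+|/|K|$ arbitrarily close to $1$. Consider functions supported on edges that start in $K'$.

The $\Lambda_i$-cocycles among these form a space of dimension at least $|K|$. Indeed, coboundaries of functions supported in $K$ give dimension $|K|-n$, where $n$ counts the $\Lambda_i$-orbits contained in $K$. Each of these $n$ orbits has stabilizer mapping onto $\Z/2$, and so carries one further independent cocycle.

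Each of the $q$ remaining relators imposes at most $|K^+|$ linear conditions. So the $G$-cocycles with this support have dimension at least $p|K|-q|K^+|$. Such a cocycle that vanishes on all loops is the coboundary of some $u:O\to\Z/2$, and it is determined by $u|K^+$. These have dimension at most $|K^+|$. Since $p\ge q+2$, we can choose $K$ with $p|K|>(q+1)|K^+|$. This proves the claim.

\noindent{\bf Perturbation}. A finitely supported cocycle on $Gx$ is described by a finite subset of $S\times G$. By countability there are $R$, a non-null set $P$, and a measurable family of cocycles $c_x$, $x\in P$, with two properties. The support of $c_x$ lies within distance $R$ of $x$, and $c_x$ has nonzero sum along a loop at $x$ of length $\le R$. Shrink $P$ to be $(4R+\ell)$-separated and of small measure.

Let $Y$ be a free ergodic probability space for $\langle\iota_1\rangle*\langle\iota_2\rangle*\langle\iota_3\rangle$, where each $\iota_j$ has order $2$. Split $P$ into three non-null parts and put $\iota_x=\iota_j$ on the $j$-th part. For $s\in S$ and $(y,\xi)\in X\times Y$, define
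$$s(y,\xi)=\begin{cases}(sy,\iota_x\xi)&\text{if $c_x$ is nonzero on the $s$-edge out of $y$, for some $x\in P$,}\\(sy,\xi)&\text{otherwise.}\end{cases}$$
A relator loop meets the support of at most one $c_x$, so this defines a $G$-action. By (A2), its IRS is close to that of $X$.

The loop at $x$ shows that $(y,\xi)$ and $(y,\iota_x\xi)$ lie in the same orbit whenever $y$ is within distance $R$ of $x$. Hence $(y,\xi)$ and $(sy,\xi)$ always lie in the same orbit. Since $X$ is ergodic, the new orbit relation is the product of the orbit relations of $X$ and $Y$. It is ergodic. It is not hyperfinite, because $Y$ is a free pmp action of a nonamenable group.
\end{proof}

\begin{lem}
Any two wide IRS's are linked.
\end{lem}

\begin{proof}
\noindent{\bf Small markings}. Let $X$ be an ergodic probability space with wide IRS. Color each $C$-orbit in $Gx$ red independently with probability $\delta$. The pairs consisting of $x$ and a coloring of $Gx$ form an extension of $X$ with the same stabilizers. The set $\Omega$ of pairs in which $x$ is red is $C$-invariant and has measure $\delta$. By wideness it meets a.e.\ orbit. Almost every ergodic component projects onto $X$, so it has the same IRS, and it gives $\Omega$ positive measure. Some such component gives $\Omega$ measure at most $\delta$. Thus every wide IRS has ergodic models with arbitrarily small markings.

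\noindent{\bf A finite-index subgroup}. Choose an epimorphism $\rho:G\to F$ to a free group, with $\rho(w)\neq1$ and $\rho(A)$ nonabelian. Let $s=t$ in the HNN case, and let $s\in B\setminus C$ in the amalgam case. We choose $a\in A\setminus C$ so that, with $h=a^{-1}s$, the elements $\rho(w),\rho(h)$ neither commute nor generate $F$.

To see that this is possible, note that the elements commuting with $\rho(w)$ form a cyclic group. By Nielsen's theorem, the elements that generate $F$ together with $\rho(w)$ form either the empty set or a set $\rho(C)u^{\pm1}\rho(C)$, where $\rho(w),u$ is a basis. These sets and $\rho(Cs)$ have polynomial growth, whereas $\rho(As)$ has exponential growth.

Now $K=\langle w,h\rangle$ is free on $w,h$, and $\rho(K)$ has infinite index in $F$ by Schreier's formula. In the amalgam case, $a\notin K$. Otherwise $K=\langle C,a\rangle*_C\langle C,s\rangle$. Since $C$ is a free factor of $K$, it is a proper free factor of each side. Killing $C$ would then express $\Z$ as a nontrivial free product.

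Choose a finite-index subgroup $G_2\ge K$, with $a\notin G_2$ in the amalgam case. By Hall's theorem \cite{Ha49}, $\rho(K)$ is a free factor of a finite-index subgroup $F_1\le\rho(G_2)$. Put $G_1=G_2\cap\rho^{-1}(F_1)$. Then $G_1$ contains $w,h$ and maps onto $F_1$. The group $F_1$ has a basis containing $\rho(w)$, $\rho(h)$ and at least one more element $v$.

\noindent{\bf The bridge}. Let $\Omega_1,\Omega_2$ be markings in ergodic models of the two IRS's. Let $G_1$ act through $F_1$ on the non-atomic space $\Omega=\Omega_1\sqcup\Omega_2$ as follows. The element $\rho(w)$ acts as $w$ already does, $v$ acts ergodically, and the other basis elements act trivially. Let $Z=G\times_{G_1}\Omega$ be the induced $G$-space, and let $D_i=\Omega_i$ in the fiber over the identity coset.

Condition (B1) is clear, and (B3) holds because $Z$ is ergodic. For $z\in\Omega$ we have $hz=z$, so $az=sz$. In the HNN case the marked edge $Cz$ is therefore a loop. In the amalgam case it has the same endpoints as the edge $Caz$, which is unmarked because $a\notin G_1$. This gives (B2). The mass of $Z$ is $[G:G_1]$ times that of $\Omega$, so it can be made arbitrarily small.
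\end{proof}

\section{Generic graphings}

In this section $E$ is an ergodic aperiodic pmp equivalence relation on $(X,\mu)$. Write $\Hom_g$ for $\Hom_g(\F_r,[E])$.

\begin{thm}\label{thm:generic}
If $\cost(E)<r$, then the totipotent homomorphisms with dense image form a dense $G_\delta$ subset of $\Hom_g$.
\end{thm}

We first give some generator a non-null set of fixed points. These points let us repair any small perturbation that fails to generate $E$. We can then make that generator have finite order, and hide topological generators in cycles of new prime lengths. The first step is a variant of Claim 2 in the proof of \cite[Theorem 5.3]{Bo15}. Inserting Schreier balls is an idea from \cite{CGL23}, and separating elements by coprime orders is used in \cite{LM14,LM18}.

\begin{lem}\label{lem:fixed}
If $\cost(E)<r$, then the tuples with $\mu(\Fix(a_i))>0$ for some $i$ are dense in $\Hom_g$.
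\end{lem}

\begin{proof}
Let $\alpha\in\Hom_g$. By (E4), its Schreier graph has cycles. So some reduced word $w$ traces a simple cycle from each point of a non-null set $P$. By (A3), we may take $P$ to be small and these cycles to be disjoint and non-adjacent. If $|w|=1$, we are done.

\noindent{\bf Case 1}. Suppose $w$ involves two different generators. At some position, the cycle has consecutive edges with labels $s_i$ and $s_j$, where $i\ne j$. Let $Y$ be the set of vertices in this position. Replace $a_i$ by the identity on $Y$ and by its first return map on $X\setminus Y$.

For $y\in Y$, this replaces the edges $a_i^{-1}y\to y\to a_iy$ by an edge $a_i^{-1}y\to a_iy$ and a loop at $y$. Exactly one of the removed edges lies on the cycle through $y$, and the rest of that cycle survives. So $y$ remains connected to one of $a_i^{\pm1}y$, and hence to both. The new tuple lies in $\Hom_g$ and is within $2\mu(P)$ of $\alpha$.

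\noindent{\bf Case 2}. Suppose $w$ is a power of $s_i$. Let $\theta\in[E]$ be an involution with support $P$, and replace $a_i$ by $a_i\theta$. This merges the $a_i$-cycles through $x$ and $\theta x$, so the tuple stays in $\Hom_g$.

Delete from the old graph the edges $x\to a_ix$ with $x\in P$. What remains still generates $E$, and it is a subgraph of the new graph. In this subgraph, join $x\in P$ to $a_i\theta x$ by a simple path. The endpoints lie in different $a_i$-orbits, so the path uses a label other than $s_i$. Together with the new edge $x\to a_i\theta x$, it forms a simple cycle with two labels. Now apply Case 1.
\end{proof}

\begin{lem}\label{lem:repair}
Let $\alpha\in\Hom_g$ with $\mu(\Fix(a_1))>0$. There is $\delta>0$ with the following property. Let $\beta=(b_1,\dots,b_r)\in[E]^r$, let $\Phi\subset[[E]]$ be finite, and let $Y\subset X$. Suppose that $\beta$ and $\Phi$ together generate $E$, and that ${\bf d}_u(\alpha,\beta)$, $\cost(\Phi)$ and $\mu(Y)$ are all $<\delta$. Let $U$ be the union of the domains and ranges of the elements of $\Phi$. Then there is $b_1'\in[E]$ such that
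\begin{enumerate}
\item $(b_1',b_2,\dots,b_r)\in\Hom_g$ and $d_u(b_1,b_1')\le4\cost(\Phi)$;
\item $b_1'=b_1$ on $Y\setminus U$;
\item $b_1'$ has finite order if $b_1$ does.
\end{enumerate}
\end{lem}

\begin{proof}
Almost every orbit meets $\Fix(a_1)$ infinitely often. So there are $g\in\F_r$ and a non-null set $W_0$ such that $W_0$ and $\alpha(g)W_0$ are disjoint subsets of $\Fix(a_1)$. Put $\delta=\mu(W_0)/(|g|+9)$, and write $z'=\alpha(g)z$.

Let $W$ be the set of $z\in W_0$ such that $\beta(g)z=z'$ and both $z$ and $z'$ lie in $\Fix(b_1)\setminus(U\cup Y)$. Then $\mu(W)\ge\mu(W_0)-(|g|+8)\delta=\delta$. By (E1), there are maps $\psi_\phi\in[[E]]$, one for each $\phi\in\Phi$, that send the domains of the $\phi$ to disjoint subsets of $W$.

To {\em insert} a fixed point $z$ of a permutation $b$ after a point $x\neq z$ means to replace $x\to bx$ by $x\to z\to bx$. This only enlarges the orbits of $b$. Start from $b_1$ and take each $\phi\in\Phi$ in turn. For every $x$ in its domain, insert $z=\psi_\phi(x)$ after $x$, and then insert $z'$ after $\phi(x)$. Call the result $b_1'$.

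The new orbit relation contains that of $\beta$. So it contains $(z,z')$, and therefore $(x,\phi(x))$. Hence it equals $E$. We changed $b_1$ only on $U$ and on the inserted points, which gives (1) and (2). Cycle lengths grow by a factor of at most $2|\Phi|+1$, which gives (3).
\end{proof}

\begin{lem}\label{lem:totipotent}
If $\cost(E)<r$, then the totipotent tuples form a dense $G_\delta$ subset of $\Hom_g$.
\end{lem}

\begin{proof}
Let $K\le\F_r$ have infinite index and let $R\ge1$. Consider the condition that, on a non-null set, $\Stab(x)$ contains the same words of length $\le R$ as $K$. It is open by (A2), and totipotency is the conjunction of countably many such conditions. By Baire's theorem and Lemma \ref{lem:fixed}, it suffices to meet this condition near a given $\alpha\in\Hom_g$ with $\mu(\Fix(a_i))>0$. After renumbering, $i=1$.

Let $T$ be the ball of radius $R+1$ about $K$ in $\F_r/K$. Complete the partial permutations of $T$ given by the generators to permutations. Fix a vertex $v\in T$ at distance exactly $R+1$ from $K$. By (E1), identify a small set $Y\subset X$ with $T\times Y_0$ so that each copy $T\times\{y\}$ lies in one $E$-class. Let $b_i$ act on $Y$ through its permutation of $T$, and on $X\setminus Y$ as the first return map of $a_i$. Then ${\bf d}_u(\alpha,\beta)\le2r\mu(Y)$.

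The only edges that can be lost are the pairs $(x,a_ix)$ with an endpoint in $Y$. In each such pair, replace every endpoint lying in $Y$ by the vertex $v$ of the same copy of $T$. The resulting pairs split into a finite family $\Phi\subset[[E]]$ of cost at most $2r\mu(Y)$. Each copy of $T$ is connected, so $\beta$ and $\Phi$ generate $E$.

Apply Lemma \ref{lem:repair}. Inside $Y$, it changes $b_1$ only on $\{v\}\times Y_0$. So all edges of the $R$-ball about $K$ survive in every copy of $T$, and the condition holds on $\{K\}\times Y_0$.
\end{proof}

\begin{lem}\label{lem:dense}
Suppose $g_1,\dots,g_m\in[E]$ generate $E$, and $A\cap g_1^{-1}A\cap\dots\cap g_m^{-1}A$ is non-null. For any $N\ge1$ and $\epsilon>0$ there is $\sigma\in[E]$, supported in a subset of $A$ of measure $<\epsilon$ and of finite order coprime to $N$, such that $\langle g_1,\dots,g_m,\sigma\rangle$ is dense in $[E]$.
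\end{lem}

\begin{proof}
Put $\Gamma=\langle g_1,\dots,g_m\rangle$. With $\kappa$ as in (E3), fix distinct odd primes $p_0,\dots,p_{2\kappa}>m+1$ that do not divide $N$.

\noindent{\bf Construction of $\sigma$}. Almost every orbit meets $A$ infinitely often. So there are a non-null set $A_0$ and elements $\gamma_1,\dots,\gamma_{2\kappa}\in\Gamma$ such that the sets $\gamma_kA_0$ are disjoint subsets of $A$. Let $A'$ be their union. Take $A_0$ so small that $\mu(A')<\epsilon/2$ and the hypothesis of the lemma still holds for $A\setminus A'$.

Choose a non-null $A_1\subset A_0$ with $\mu(A_1)\le\mu(A_0)/\max p_k$. Choose an ergodic hyperfinite subrelation $\cR_1$ of $E|A_1$, and involutions $u_1,\dots,u_\kappa$ that topologically generate $[\cR_1]$. Extend everything trivially outside $A_1$.

Let $n=p_{2j-1}+p_{2j}-1$. By (E1), $u_j$ is the element $(12)(34)$ of a copy of $\Sym(n)$ in $[E]$ that permutes $n$ disjoint subsets of $A_0$. A $p_{2j-1}$-cycle and a $p_{2j}$-cycle sharing exactly one letter generate the alternating group on $n$ letters. So $u_j\in\langle v_{2j-1},v_{2j}\rangle$, where $v_k\in[E]$ has order $p_k$ and is supported in $A_0$. Put $\sigma_k=\gamma_kv_k\gamma_k^{-1}$.

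Next choose a small non-null $3$-separated set $P$ such that $x,g_1x,\dots,g_mx\in A\setminus A'$ for all $x\in P$. We may assume the coincidences among these points do not depend on $x$. By (E1), there is $\sigma_0\in[E]$ of order $p_0$ such that $x,g_1x,\dots,g_mx$ lie in one $\sigma_0$-orbit for each $x\in P$. We can take its support inside $A\setminus A'$ and of measure less than $\mu(A_1)$.

Let $\sigma=\sigma_0\sigma_1\cdots\sigma_{2\kappa}$. The factors have disjoint supports and distinct prime orders, so each is a power of $\sigma$.

\noindent{\bf Density}. Let $\Lambda=\langle\Gamma,\sigma\rangle$. It contains every $u_j$, so its closure contains $[\cR_1]$. Let $\cR$ be generated by the $\Lambda$-translates of $\cR_1$. By (E3), $\overline\Lambda\ge[\cR]$. It remains to show $\cR=E$.

The $\cR$-saturation of $A_1$ is an atom of the algebra of $\cR$-invariant sets, and its $\Lambda$-translates cover $X$. So $X$ is a finite union of atoms, each of measure at least $\mu(A_1)$. For $h\in\Lambda$, the set
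$$I(h)=\{x:(x,hx)\in\cR\}$$
is $\cR$-invariant, because $h$ preserves $\cR$. The complement of $I(\sigma_0)$ has measure less than $\mu(A_1)$, so it is null. Therefore $P\subset I(g_i)$ for every $i$.

Choose an atom $Z$ meeting $P$ in positive measure. Then $Z\subset I(g_i)$, so $g_iZ=Z$ for every $i$. By ergodicity $Z=X$. Thus every $g_i$ lies in $[\cR]$, and $\cR=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Dense image is a $G_\delta$ condition, since $[E]$ is separable and word maps are continuous. By Lemma \ref{lem:totipotent}, it suffices to approximate a totipotent $\alpha\in\Hom_g$ by tuples with dense image. These lie in $\Hom_g$ by (E6).

The support of the IRS of $\alpha$ contains the kernel of an epimorphism $\F_r\to\Z$ that kills $s_1$. So for a non-null set of $x$, the map $a_1$ fixes $x,a_2x,\dots,a_rx$. This property survives small changes of $a_1$.

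Choose $b_1$ of finite order very close to $a_1$. Apply Lemma \ref{lem:repair} to $\beta=(b_1,a_2,\dots,a_r)$, with $\Phi$ consisting of the restriction of $a_1$ to $\{x:a_1x\ne b_1x\}$. We obtain $(b,a_2,\dots,a_r)\in\Hom_g$ close to $\alpha$, where $b$ has finite order $N$. The set $A=\Fix(b)$ satisfies the hypothesis of Lemma \ref{lem:dense}.

Let $\sigma$ be given by that lemma. Then $b$ and $\sigma$ commute and have coprime orders, so both are powers of $b\sigma$. Hence $(b\sigma,a_2,\dots,a_r)$ has dense image, and it is as close to $\alpha$ as we wish.
\end{proof}

\section{Surface groups}

Let $\Gamma_g=\langle a_1,b_1,\dots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]\rangle$. It is the fundamental group of a closed surface $\Sigma_g$ with one vertex, $2g$ edges and one face.

\begin{thm}\label{thm:surface}
Let $g\ge2$ and let $E$ be an ergodic aperiodic pmp equivalence relation on $(X,\mu)$. The following are equivalent.
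\begin{enumerate}
\item $\cost(E)<2g-1$.
\item Some homomorphism $\Gamma_g\to[E]$ has dense image.
\item $E$ is isomorphic to the conjugacy relation on $(\Sub(\Gamma_g),\eta)$ for some IRS $\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(3)$ is (E6).

\noindent{\bf (1) implies (2)}. We pass to a finite cover, where giving up a bounded number of generators costs little. Choose a large $n$ with $n(2g-1-\cost(E))>11$. Let $\Gamma_g$ act on $\Z/n$ as follows. The generator $a_2$ adds $1$. The generator $b_1$ fixes $0$ and $1$ and permutes the other $n-2$ points cyclically. All other generators act trivially. The corresponding cover $\Sigma\to\Sigma_g$ has genus $h=n(g-1)+1$, and $\pi_1(\Sigma)$ is the stabilizer of $0$.

For $j=0,1,2$, the $a_1$-loop and the $b_1$-cycle through the vertex $j$ are simple closed curves that cross once. The three pairs are disjoint, so their neighborhoods are disjoint one-holed tori. Collapsing these tori gives an epimorphism $\pi_1(\Sigma)\to\Gamma_{h-3}$ that kills all six curves.

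Partition $X$ into sets $X_j$, $j\in\Z/n$, of equal measure. By (E4),
$$\cost(E|X_0)=1+n(\cost(E)-1)<2n(g-1)-10=2(h-6).$$
By (E5), we can send the first $2(h-6)$ standard generators of $\Gamma_{h-3}$ to elements of $[E|X_0]$ that generate $E|X_0$. By (E2), we can choose the images of the last three pairs so that the surface relator holds. Let $\rho:\pi_1(\Sigma)\to[E|X_0]$ be the composite homomorphism.

Choose $\gamma_j\in\Gamma_g$ with $\gamma_j0=j$, and bijections $\phi_j:X_0\to X_j$ in $[[E]]$. The induced action
$$\alpha(\gamma)\phi_j(x)=\phi_{\gamma j}\big(\rho(\gamma_{\gamma j}^{-1}\gamma\gamma_j)x\big)$$
generates $E$. Because the six curves were killed, $\alpha(a_1)$ and $\alpha(b_1)$ fix $A=X_0\cup X_1$ pointwise, and $\alpha(b_1)^{n-2}=1$. Moreover, every generator maps $X_0$ into $A$.

Apply Lemma \ref{lem:dense} with $N=n-2$. The resulting $\sigma$ commutes with $\alpha(a_1)$ and $\alpha(b_1)$. So replacing $\alpha(b_1)$ by $\alpha(b_1)\sigma$ preserves the relator. (The same twist is used for unitary representations in \cite{GIV26}.) The new image contains both $\alpha(b_1)$ and $\sigma$, so it is dense.

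\noindent{\bf (3) implies (1)}. The measure $\eta$ is non-atomic, so a.e.\ $H$ is nontrivial. Since $H$ fixes itself under conjugation, $E$ is generated by an action of $\Gamma_g$ with nontrivial stabilizers. We use the dual forest argument of \cite{CGMT}.

Each orbit is the vertex set of an infinite cover of $\Sigma_g$ that is not simply connected. The faces of these covers are indexed by $X$. Their dual graph is a bounded-degree Borel graph generating $E$. If its components are two-ended, then $E$ is hyperfinite \cite{Mi09} and has cost $1$.

Otherwise we apply the following theorem of \cite{CGMT}: an aperiodic, locally finite, nowhere two-ended pmp graph has an a.e.\ spanning Borel subforest whose components are one-ended. Each face then has a parent and finitely many descendants. For each face, delete from the Schreier graph one edge separating it from its parent. The remaining edges have total measure $2g-1$.

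By induction on the number of descendants, each deleted edge is homotopic in its cover, relative to its endpoints, to a path of remaining edges. So the remaining graph generates $E$ and carries the fundamental group of each cover. In particular it contains cycles. By (E4), $\cost(E)<2g-1$.
\end{proof}

\end{document}
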